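\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\pr}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{On confidence intervals and efficient estimation\\ for lead-lag times of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops model-free inference for lead-lag times, defined as the peak locations of the cross-pair correlation function of two point processes. We first prove that, at fine scales, the histogram of lags is close in total variation to a vector of independent Poisson variables. Two procedures follow. The first gives simultaneous confidence intervals for all peaks. Its validity requires no smoothness, and the length of each interval adapts to the unknown sharpness $\alpha$ of its peak at the minimax rate, with no logarithmic loss. The second applies to a peak of unknown power-law shape, and gives an estimator with an explicit limit law and an interval with asymptotically exact coverage. For $\alpha<3/2$, this estimator attains the exact local minimax constant. For Hawkes processes with a one-sided pole, it is as accurate as the best estimator that knows everything about the model except the lag. Its limit law is Gaussian if and only if $\alpha\ge3/2$, and below this threshold no regular rate-optimal estimator is asymptotically Gaussian. This confirms, at the optimal rate, a conjecture of Shiotani, Hayashi and Koike. The results include mode estimation from i.i.d.\ data as a special case.
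\end{abstract}

\section{Introduction}

The time that one market needs to react to another is now measured in microseconds and compared with the transmission times of cables and laser links. Such a comparison requires an error bar. It also requires a way to tell real delays from noise, since several transmission channels may operate at once.

Early estimators of the lead-lag time were based on prices \cite{HRY}. Dobrev and Schaumburg \cite{DS} obtained more stable measurements from timestamps alone. Shiotani, Hayashi and Koike \cite{SHK} identified the target of these measurements as a peak of the \emph{cross-pair correlation function} (CPCF), and showed that a kernel estimator locates it at nearly the minimax rate. However, their theory provides neither a limit law nor a confidence interval. They conjecture that the limit may be non-Gaussian for sharp peaks, and they leave open the identification of all significant peaks.

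These questions are only partly answered even for the mode of a density under i.i.d.\ sampling. The multiscale intervals of D\"umbgen and Walther \cite{DW} locate smooth modes up to a logarithmic factor. The adaptive intervals of Paul and Kuchibhotla \cite{PK} assume unimodality and lose a diverging factor. Doss and Wellner \cite{DoW} obtain exact asymptotic coverage for smooth log-concave densities. For cusps and poles, efficient estimators are known when the shape is \emph{given} and the data are i.i.d.\ or Poisson; see \cite[Chapter VI]{IH} and \cite{D03,D06}. In the lead-lag problem the shape is unknown and the lags are dependent.

We resolve these issues by reducing the lags near a peak to Poisson data (Theorem \ref{thm:poisson}). The reduction yields three results.
\begin{enumerate}[label=(\roman*)]
\item All peaks can be enclosed in simultaneous confidence intervals, each of which has the minimax order of length for its own unknown sharpness (Theorem \ref{thm:all}).
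\item For a power-law peak of unknown exponent, one procedure gives a limit law and asymptotically exact coverage for poles, cusps and smooth maxima alike (Theorem \ref{thm:limit}).
\item For $\alpha<3/2$, this procedure attains the optimal constant, and Gaussian limits are impossible at the optimal rate (Theorem \ref{thm:lower}).
\end{enumerate}
To our knowledge, (i), (ii) and the efficiency statement in (iii) are new even for i.i.d.\ data.

Section \ref{sec:shk} recalls the setting of \cite{SHK}. Section \ref{sec:frame} states our assumptions and the Poisson approximation. Section \ref{sec:new} presents the procedures and their optimality. Section \ref{sec:models} verifies the assumptions for standard models, and Section \ref{sec:concl} concludes. All proofs are in the appendix.

\paragraph{Notation}
For an interval $I$, $|I|$ is its length and $3I$ is the concentric interval of length $3|I|$. We write $\#S$ for cardinality, $d_{\rm TV}$ for total variation distance and $\|\cdot\|$ for the $L^2$ norm. The space $L^1(\mathbb R,(1+|s|)ds)$ is denoted by $\mathbb L$. The letters $c,C$ stand for positive constants that may change from line to line. Throughout,
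\[
\ell=\lceil\log T\rceil,\qquad H=\exp(-\sqrt{\log T}).
\]

\section{The Shiotani--Hayashi--Koike method}\label{sec:shk}

Let $N=(N_1,N_2)$ be a simple stationary bivariate point process with intensities $\lambda_1,\lambda_2$, observed on $[0,T]$. Its cross-intensity function $\lambda$ is defined by
\[
\E[N_1(B_1)N_2(B_2)]=\int_{B_1\times B_2}\lambda(y-x)\,dx\,dy,
\]
and its CPCF is $g=\lambda/(\lambda_1\lambda_2)$. We consider lags in a fixed range $[-r,r]$, on which $\lambda$ is assumed upper semicontinuous with values in $[0,\infty]$. A point $\theta$ is a \emph{peak} if it maximizes $\lambda$ over some $[u,v]\subset[-r,r]$ with $\lambda(u)\vee\lambda(v)<\lambda(\theta)$.

Sharpness is measured by a local version of the condition used in \cite{SHK}. A peak $\theta$ has \emph{index} $\alpha\in(0,1)\cup(1,\infty)$ if there are $b_0>1$ and $\delta_0>0$ such that, for $0<|u|<\delta_0$:
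\begin{itemize}
\item when $\alpha>1$, we have $\lambda(\theta)<\infty$, and $\lambda(\theta)-\lambda(\theta+u)$ is at least $|u|^{\alpha-1}/b_0$ for both signs of $u$ and at most $b_0|u|^{\alpha-1}$ for one fixed sign;
\item when $\alpha<1$, $\lambda(\theta+u)$ is at most $b_0|u|^{\alpha-1}$ for both signs of $u$ and at least $|u|^{\alpha-1}/b_0$ for one fixed sign.
\end{itemize}
Put
\[
\beta=\beta_\alpha=\alpha\vee(2\alpha-1).
\]
The estimator of \cite{SHK} maximizes a kernel estimate of $g$ with a Lepski-type bandwidth. Its error for the dominant peak is $O_p(T^{-1/\beta+\eps})$ for every $\eps>0$, and $T^{-1/\beta}$ is a minimax lower bound \cite[Theorems 4.2 and 4.3]{SHK}. Remark 4.1 of that paper conjectures that the kernel mode estimator may have a non-Gaussian limit when $\alpha<3/2$.

\section{Proposed framework}\label{sec:frame}

Our procedures use the data only through the lag counts
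\[
\xi_j(I)=\int_{(j,j+1]\times\mathbb R}1_I(y-x)\,N_1(dx)N_2(dy),\qquad I\subset[-r,r],\ j\in\mathbb Z.
\]
The sequence $(\xi_j)$ is stationary, and $\xi_j$ is observed for $r\le j\le T-r-1$. Set
\[
M_S=\sum_{j\in S}\xi_j,\qquad \Lambda(I)=\E[\xi_0(I)]=\int_I\lambda(u)\,du.
\]
Let $\mathfrak m(k)$ be the coefficient of absolute regularity, that is, the total variation distance between the joint law of $((\xi_j)_{j\le0},(\xi_j)_{j\ge k})$ and the product of its two marginals. We impose the following conditions for some $b>0$ and $\kappa\in(0,1]$.
\begin{enumerate}[label={[A\arabic*]}]
\item $\mathfrak m(k)\le be^{-\kappa k}$ for all $k\geq1$, and $\E[\xi_0([-r,r])^4]\le b$.
\item For every interval $I\subset[-r,r]$, we have $\Lambda(I)\le b|I|^\kappa$ and
\[
\E[\xi_0(I)(\xi_0(I)-1)]\vee\sup_{j\ne0}\E[\xi_0(I)\xi_j(I)]\le b\Lambda(I)^{1+\kappa}.
\]
\end{enumerate}
Condition [A1] asks for stronger mixing than \cite{SHK}, but for fewer moments. Condition [A2] says that two nearly equal lags are much rarer than one. It allows poles in both the auto- and the cross-correlation functions.

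\begin{rmk}[Relation to mode estimation]
Let $U_j$ be i.i.d.\ with density $\lambda$, and take for $\xi_j$ the unit mass at $U_j$. Then [A1] and [A2] hold whenever the distribution function is H\"older continuous. All our theorems apply to this case, with sample size $T$.
\end{rmk}

\begin{theorem}\label{thm:poisson}
Assume {\rm[A1]} and {\rm[A2]}. Let $S$ consist of $n\ge3$ consecutive integers, and let $I_1,\dots,I_K$ partition an interval $I\subset[-r,r]$. The total variation distance between the law of $(M_S(I_k))_{k\le K}$ and that of independent Poisson variables with the same means is at most
\[
C(\log n)^3\Lambda(I)^\kappa\min\Big\{n\Lambda(I),\ \frac{\Lambda(I)}{\min_k\Lambda(I_k)}\Big\}+\frac Cn,
\]
where $C$ depends only on $r,b,\kappa$.
\end{theorem}

Poisson and normal limits for finitely many bins go back to Brillinger \cite{Br}. The bound above allows an unbounded $\lambda$, a growing number of bins and polynomially large counts. Because it is in total variation, it transfers likelihood methods from Poisson data to $N$.

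\section{New procedures}\label{sec:new}

A \emph{cell} is a closed interval obtained from $[-r,r]$ by repeated halving. Ties are broken by any fixed rule. We fix a level $\gamma\in(0,1)$.

\subsection{Simultaneous confidence intervals for all peaks}

As in \cite{DW}, we certify a peak by a significant rise followed by a significant fall. A single search over all locations costs a logarithmic factor. We therefore zoom in by stages, using fresh data and \emph{fewer} tests as the stages go on. Recursive localization was used for modes in \cite{AQZ} and for minimizers of convex functions in \cite{CCZ}.

Let $L=\ell^2$. Choose blocks $S_L,\dots,S_1$ of consecutive observed indices, with $\#S_k=\lfloor T/(2k(k+1))\rfloor$ and gaps of at least $\sqrt T$ between them. Start from $\mathcal W_{L+1}=\emptyset$ and, for $k=L,\dots,1$, proceed as follows.
\begin{enumerate}
\item Let $\mathcal C_k$ be the set of cells $I$ such that $I\subset3W$ and $|I|\ge|W|/k$ for some $W\in\mathcal W_{k+1}\cup\{[-r,r]\}$. Put
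\[
z_k(I)=\begin{cases}\sqrt{\log(2k(k+1)\#\mathcal C_k/\gamma)}&\text{if }|I|\le H,\\ 1/H&\text{otherwise.}\end{cases}
\]
\item \emph{Accept} the convex hull of any three cells $I_-,I_0,I_+\in\mathcal C_k$ that have equal length, lie in this order, and satisfy
\[
\sqrt{M_{S_k}(I_0)}-\sqrt{M_{S_k}(I_-)\vee M_{S_k}(I_+)}>2z_k(I_0).
\]
\item Go through the accepted intervals and the members of $\mathcal W_{k+1}$ in order of increasing length. Keep an interval if its interior meets none of those already kept, up to a maximum of $L$ intervals. The kept intervals form $\mathcal W_k$.
\end{enumerate}

\begin{theorem}\label{thm:all}
Assume {\rm[A1]} and {\rm[A2]}. There is an event of probability at least $1-\gamma-\eps_T$, where $\eps_T\to0$ depends only on $r,b,\kappa$, on which the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every member of $\mathcal W_1$ contains a peak in its interior.
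\item Suppose that there are finitely many peaks and that $T$ is sufficiently large. Then every peak that has an index $\alpha$ lies in a member of $\mathcal W_1$ of length at most
\[
C\Big(\frac{\log(2/\gamma)}{T}\Big)^{1/\beta_\alpha}.
\]
Here $C$ depends only on $\alpha$, $b_0$, the number of peaks and, if $\alpha>1$, the height of the peak.
\end{enumerate}
\end{theorem}

Thus, if there are finitely many peaks and each has an index, the procedure returns exactly one interval for each. Part (a) is uniform over all processes satisfying [A1] and [A2]. The order $T^{-1/\beta_\alpha}$ matches the lower bound of \cite[Theorem 4.3]{SHK}, which is proved for a single peak of known index in models covered by Proposition \ref{prop:models} below.

\subsection{Limit law and asymptotically exact intervals}

To obtain a limit law, we assume that the dominant peak has an asymptotic shape. Let
\[
\phi(u)=(c_+1_{\{u>0\}}+c_-1_{\{u<0\}})|u|^{\alpha-1},\qquad
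\psi=\begin{cases}\phi&\text{if }\alpha<1,\\ a-\phi&\text{if }\alpha>1.\end{cases}
\]
If $\alpha<1$, we require $c_\pm\ge0$ and $c_++c_->0$, and we set $\psi(0)=\infty$. If $\alpha>1$, we require $a,c_\pm>0$.
\begin{enumerate}[label={[A3]}]
\item There are $\theta^*\in(-r,r)$, $\delta>0$ and $\psi$ as above such that $\lambda(\theta^*)=\psi(0)$ and
\[
\lambda(\theta^*+u)=\psi(u)+O(|u|^{\alpha-1+\delta})\quad\text{as }u\to0.
\]
Moreover, $\sup\{\lambda(u):|u|\le r,\ |u-\theta^*|>\eps\}<\lambda(\theta^*)$ for every $\eps>0$.
\end{enumerate}
None of $\alpha,a,c_\pm,\delta$ is assumed known.

Let $S'$ be the first $n_0=\lfloor T/\ell\rfloor$ observed indices. Let $S''$ consist of the observed indices at distance at least $\sqrt T$ from $S'$. The estimator is built in three steps.

\emph{Step 1: location.} Put $u_0=0$ and $h_j=2r2^{-j}$. Among the cells of length $h_j$ whose midpoints are within $\ell h_j$ of $u_{j-1}$, take one that maximizes $M_{S'}$, and call its midpoint $u_j$. Set $\tilde\theta=u_{\ell^2}$. This is a version of the search in \cite{AQZ}.

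\emph{Step 2: shape.} Put $F_\pm(x)=M_{S'}(\tilde\theta\pm(0,x])/n_0$, $D_\pm(x)=2F_\pm(x)-F_\pm(2x)$ and $D=D_++D_-$. In the manner of Pickands \cite{Pic}, set
\[
\hat\alpha=\log_2\frac{D(2H)}{D(H)},\qquad
\hat c_\pm=\frac{\hat\alpha\,(D_\pm(H)\vee0)}{|2-2^{\hat\alpha}|H^{\hat\alpha}},\qquad
\hat a=\frac{F_+(H)}H.
\]
Define
\[
w=\ell^2(\ell^5/T)^{1/\beta_\alpha},
\]
and let $\hat\phi,\hat\psi,\hat w$ be the plug-in versions of $\phi,\psi,w$.

\emph{Step 3: likelihood.} Divide $W=[\tilde\theta-2\hat w,\tilde\theta+2\hat w]$ into $K=\lceil1/H\rceil$ equal bins $I_k$. On $\Theta=[\tilde\theta-\hat w,\tilde\theta+\hat w]$, define the probability density
\begin{equation}\label{eq:post}
\hat\pi(t)\ \propto\ \prod_{k=1}^K\left(\frac{\int_{I_k}\hat\psi(u-t)\,du}{\int_W\hat\psi(u-t)\,du}\right)^{M_{S''}(I_k)}.
\end{equation}
Let $\hat\theta$ be its mean, and let $\hat I_\gamma$ be the interval between its $\gamma/2$ and $1-\gamma/2$ quantiles. These are Pitman's estimator and interval \cite{Pit} for the working likelihood. If any step is undefined, the output is arbitrary.

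We next describe the limit. For $\alpha<1$, let $X$ be a Poisson process on $\mathbb R$ with intensity $\phi$. For $\alpha>1$, let $B$ be a continuous centered Gaussian process with $B(0)=0$ and $\E[(B(s)-B(s'))^2]=|s-s'|^{\beta\wedge2}$. Set
\[
Z(s)=\begin{cases}\prod_{x\in X}\phi(x-s)/\phi(x)&\text{if }\alpha<1,\\ \exp(B(s)-\frac12|s|^{\beta\wedge2})&\text{if }\alpha>1,\end{cases}
\qquad \zeta=\frac{\int sZ(s)\,ds}{\int Z(s)\,ds}.
\]
The product converges because $\sum_{x\in X,|x|>1}|x|^{-1}$ has finite mean. These processes are the limit likelihood ratios of the known-shape theory \cite{IH,D03,D06}. For $\alpha\ge3/2$, $B$ is linear and $\zeta$ is standard normal. The normalization is $\sigma=T^{-1/\alpha}$ if $\alpha<1$, and otherwise
\[
\begin{array}{lll}
\sigma=(\Gamma T/a)^{-1/\beta},&\Gamma=\int_{\mathbb R}(\phi(v-1)-\phi(v))^2dv,&\text{if }1<\alpha<3/2,\\[3pt]
\sigma=(\Gamma T\log(w\sqrt T)/a)^{-1/2},&\Gamma=(c_+^2+c_-^2)/4,&\text{if }\alpha=3/2,\\[3pt]
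\sigma=(\Gamma Tw^{2\alpha-3}/a)^{-1/2},&\Gamma=\min_y\int_{-2}^2(\phi'(v)-y)^2dv,&\text{if }\alpha>3/2.
\end{array}
\]

\begin{theorem}\label{thm:limit}
Assume {\rm[A1]--[A3]}. Then $s\mapsto\sigma\hat\pi(\theta^*+\sigma s)$ converges in law in $\mathbb L$ to $Z/\int Z$. Moreover,
\[
\sigma^{-1}(\hat\theta-\theta^*)\to^d\zeta,\qquad
\pr(\theta^*\in\hat I_\gamma)\to1-\gamma,\qquad |\hat I_\gamma|=O_p(\sigma).
\]
The same holds along any sequence of processes that satisfy the assumptions uniformly, with a common $\psi$ and with $\theta^*$ bounded away from $\pm r$.
\end{theorem}

For $\alpha<3/2$, $\sigma$ is a constant multiple of $T^{-1/\beta}$. For $\alpha\ge3/2$, it is slightly smaller than $T^{-1/\beta}$. This does not contradict the lower bound of \cite{SHK}, because [A3] is stronger than having an index.

\subsection{Minimax lower bound for the risk}

Let $\alpha<3/2$. We compare $\hat\theta$ with estimators that know the whole model except the lag. Let $f$ be a probability density with a finite exponential moment, satisfying [A3] on all of $\mathbb R$ with $\theta^*=0$. Suppose that $\sqrt f$ is locally absolutely continuous away from $0$ and that
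\begin{equation}\label{eq:tame}
\int_{|u|>x}\{(\sqrt f)'(u)\}^2du=O(x^{\beta-2})\quad\text{as }x\downarrow0.
\end{equation}
Consider the following families $(\pr_\theta)$.
\begin{enumerate}[label=(M\arabic*)]
\item The data are $T$ i.i.d.\ variables with density $f(\cdot-\theta)$.
\item $N_1$ is Poisson with rate $\mu$, and $N_2$ is obtained by displacing its points independently with density $f(\cdot-\theta)$. Here $\lambda=\mu^2+\mu f(\cdot-\theta)$.
\item $N$ is the lagged Hawkes process with gamma kernels of Section \ref{sec:models}, with $\alpha=D_{21}<D_{12}\wedge1$.
\end{enumerate}
Fix $\theta^*\in(-r,r)$. Put $\varrho=(1-1/g(\theta^*))^{2/\beta}$ in (M2) with $\alpha>1$, and $\varrho=1$ in all other cases. For an estimator $\check\theta$, define
\[
\mathcal R_{T,R}(\check\theta)=\sup_{|\theta-\theta^*|\le R\sigma}\E_\theta\big[\sigma^{-2}(\check\theta-\theta)^2\wedge4R^2\big].
\]
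Call $\check\theta$ \emph{regular} with limit $Y$ if, for every $s\in\mathbb R$, we have $\sigma^{-1}(\check\theta-\theta^*)-s\to^dY$ under $\pr_{\theta^*+\sigma s}$.

\begin{theorem}\label{thm:lower}
Let $\alpha<3/2$. In each of {\rm(M1)--(M3)}, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item With the infimum taken over all estimators based on the full data,
\[
\lim_{R\to\infty}\lim_{T\to\infty}\mathcal R_{T,R}(\hat\theta)=\E[\zeta^2]<\infty,\qquad
\liminf_{R\to\infty}\liminf_{T\to\infty}\inf_{\check\theta}\mathcal R_{T,R}(\check\theta)\ge\varrho\E[\zeta^2].
\]
\item The limit of any regular estimator satisfies $\pr(|Y|\ge x)\ge\frac12\exp(-Cx^\beta)$ for all $x>0$. Since $\beta<2$, it is not Gaussian. The estimator $\hat\theta$ is regular with limit $\zeta$.
\end{enumerate}
\end{theorem}

When $\varrho=1$, ignorance of the model costs nothing, not even a constant. For (M1), this is a counterpart of Stone's adaptive location estimator \cite{St} for singular densities, and it needs no symmetry. By contrast, semiparametric rates for a shift over broad classes of irregular signals are slower than the parametric ones \cite{CC}.

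\begin{rmk}[The exact minimax constant]
Every $\psi$ with $\alpha<3/2$ arises in (M2). Indeed, let $0\le\chi\le1$ be smooth, compactly supported and equal to $1$ near $0$. For small $\eps$, take $\mu f=(\psi-\mu^21_{\{\alpha>1\}})\chi(\cdot/\eps)^2$, where $\mu$ is determined by $\int f=1$. If $\alpha>1$, then $g(\theta^*)=a/\mu^2\to\infty$ as $\eps\to0$, so that $\varrho\to1$. Hence $\E[\zeta^2]$ is the exact local minimax constant over processes with a given $\psi$. It also follows that $\zeta$ is Gaussian if and only if $\alpha\ge3/2$.
\end{rmk}

\begin{rmk}[On the conjecture of \cite{SHK}]
In (M1), the kernel mode estimator is shift equivariant for any kernel, any shift-invariant choice of bandwidth and any deterministic bias correction. An equivariant estimator that converges in law at rate $T^{-1/\beta}$ is regular. Therefore, no such estimator has a Gaussian limit at the optimal rate when $\alpha<3/2$. Gaussian limits at slower rates are not excluded. On the other side of the threshold, Ziegler \cite{Zi} proved asymptotic normality at a symmetric kink.
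\end{rmk}

\section{Models}\label{sec:models}

A \emph{tree cluster process} is constructed as follows. The points of a homogeneous Poisson process are the roots of i.i.d.\ finite trees, whose size has a finite exponential moment. Each vertex has type $1$, type $2$, or is unobserved. Given the trees, the displacements along the edges are independent, with laws taken from a finite list. Each law has a density and a finite exponential moment, and gives mass $O(h^d)$ to every interval of length $h$, for some $d\in(0,1]$. The process $N_i$ consists of the positions of the vertices of type $i$.

This class contains (M2) and the Neyman--Scott processes with gamma kernels and Poisson numbers of offspring. By the cluster representation \cite{HO}, it also contains the \emph{lagged Hawkes process with gamma kernels}. This is a stationary bivariate Hawkes process whose second component is shifted by $\theta$. Its kernel $\varphi_{ij}$, which describes the effect of type $j$ on type $i$, is a positive multiple of the gamma density with shape $D_{ij}$ and a common rate.

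\begin{proposition}\label{prop:models}
Every tree cluster process satisfies {\rm[A1]} and {\rm[A2]}. If $D_{12}\wedge D_{21}<1$, the lagged Hawkes process with gamma kernels satisfies {\rm[A3]} with $\theta^*=\theta$ and $\alpha=D_{12}\wedge D_{21}$. The constants are locally uniform in the shift $\theta\in(-r,r)$.
\end{proposition}

Consider next the lagged Neyman--Scott process whose two gamma kernels have the same shape $p$ and the same rate. Here $g(\theta+u)-1$ is proportional to $|u|^{p-1/2}K_{p-1/2}(c|u|)$, where $K_\nu$ is the modified Bessel function. This function decreases in $|u|$, and its series expansion gives [A3] with $\alpha=2p\wedge3$, provided that $2p\notin\{1,3\}$. For the Hawkes process with equal baselines and identical exponential kernels, $g(\theta+u)=1+Ce^{-c|u|}$, so [A3] holds with $\alpha=2$. Thus [A1]--[A3] hold for all six models simulated in \cite{SHK}.

\section{Concluding remarks}\label{sec:concl}

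We have shown that lead-lag times admit confidence intervals of optimal order without a model for the timestamps and without knowledge of the sharpness of the peaks. For sharp power-law peaks, the optimal constant is attainable as well.

Several questions remain. First, our results are asymptotic, and we have not studied the procedures numerically. The sequences $H$, $L$ and $w$ were chosen to keep the proofs short. Second, we make no efficiency claim for $\alpha\ge3/2$. For $\alpha<3/2$, we prove efficiency within a given parametric model only in the cases with $\varrho=1$. In other models, the events surrounding a pair may carry additional information. Third, non-stationary activity and noisy timestamps lie outside our assumptions.

\appendix
\section*{Appendix}
\section{Proofs}

We call a sequence \emph{negligible} if it is $O(H^c)$ for some $c>0$. A negligible sequence remains negligible after multiplication by any power of $\ell$. Every negative power of $T$ is of smaller order than every power of $H$. We put $\tilde\alpha=\alpha\wedge1$.

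\subsection{Preliminaries}

Let $p,p'$ be the densities of the laws of two Poisson processes with integrable intensities $\nu,\nu'$. We use the standard relations
\begin{equation}\label{eq:hell}
\int\sqrt{pp'}=\exp\Big(-\frac12\|\sqrt\nu-\sqrt{\nu'}\|^2\Big),\qquad
\int|p-p'|\le2\|\sqrt\nu-\sqrt{\nu'}\|.
\end{equation}
If $V$ is Poisson with mean $v$, Chernoff's bound and the inequality $y\log(y/v)-y+v\ge(\sqrt y-\sqrt v)^2$ give
\begin{equation}\label{eq:chernoff}
\pr(|\sqrt V-\sqrt v|>z)\le2e^{-z^2}.
\end{equation}

\begin{lemma}\label{lem:var}
Assume {\rm[A1]} and {\rm[A2]}, and let $\#S=n$. For every interval $I\subset[-r,r]$,
\[
\Var[M_S(I)]\le Cn\Lambda(I),\qquad \E\big[(\sqrt{M_S(I)}-\sqrt{n\Lambda(I)})^2\big]\le C.
\]
\end{lemma}
\begin{proof}
By [A2], $\Var[\xi_0(I)]\le C\Lambda(I)$. For $j\ge1$, [A2] and the covariance inequality for mixing variables with fourth moments give
\[
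|\Cov[\xi_0(I),\xi_j(I)]|\le C\min\{\Lambda(I)^{1+\kappa},\mathfrak m(j)^{1/2}\}\le C\Lambda(I)\mathfrak m(j)^{\kappa/(2+2\kappa)}.
\]
Summing over $j$ proves the first bound. The second follows from $(\sqrt y-\sqrt v)^2\le(y-v)^2/v$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\theta$ be a peak of index $\alpha$. There are $A\ge2$ and $c_0,h_0>0$ with the following property. For every cell length $h\le h_0$, some cell $I_0\subset[\theta-2h,\theta+2h]$ of length $h$ satisfies
\[
\sqrt{\Lambda(I_0)}-\sqrt{\Lambda(I)}\ge c_0h^{\beta/2}
\]
for all cells $I\subset\{u:Ah\le|u-\theta|<\delta_0\}$ of length $h$. Under {\rm[A3]}, this holds at $\theta^*$ without the restriction $|u-\theta^*|<\delta_0$.
\end{lemma}
\begin{proof}
Take $I_0$ on the side of $\theta$ on which both bounds in the definition of the index hold. If $\alpha>1$, then
\[
\Lambda(I_0)-\Lambda(I)\ge h^\alpha(A^{\alpha-1}/b_0-2^{\alpha-1}b_0),
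\]
and both masses are at most $\lambda(\theta)h$. If $\alpha<1$, then $\Lambda(I_0)\ge2^{\alpha-1}h^\alpha/b_0$ and $\Lambda(I)\le b_0A^{\alpha-1}h^\alpha$. In either case, a large $A$ gives the claim. Under [A3], $\theta^*$ has index $\alpha$, and the bound required for both signs extends to all of $[-r,r]$ after enlarging $b_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}

We use Barbour's generator form of Stein's method \cite{Ba}. Put $v_k=n\Lambda(I_k)$ and $v_*=\min_kv_k$. Let $V_s$ have independent Poisson coordinates with means $(1-s)v_k$. Let $s\circ y$ be an independent binomial thinning of $y\in\mathbb Z_+^K$ with retention probability $s$. Write $\Delta_k$ for the forward difference in the direction $e_k$. For an indicator function $\chi$ on $\mathbb Z_+^K$, the function
\[
G(y)=\int_0^1s^{-1}\{\E[\chi(s\circ y+V_s)]-\E[\chi(V_0)]\}\,ds
\]
solves the Stein equation of the immigration-death process,
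\begin{equation}\label{eq:stein}
\chi(y)-\E[\chi(V_0)]=\sum_k\{y_k\Delta_kG(y-e_k)-v_k\Delta_kG(y)\}.
\end{equation}
An added point survives the thinning with probability $s$. Hence $|\Delta_kG|\le1$ and
\[
\Delta_k\Delta_lG(y)=\int_0^1s\E[\Delta_k\Delta_l\chi(s\circ y+V_s)]\,ds.
\]
For a vector $V$ of independent Poisson variables $V^k$ with means $m_k>0$, summation by parts gives
\[
\E[\Delta_k\Delta_l\chi(y+V)]=\E\Big[\chi(y+V)\frac{(V^k-m_k)(V^l-m_l)-1_{\{k=l\}}V^k}{m_km_l}\Big].
\]
The fraction has second moment at most $2/(m_km_l)$. Therefore
\[
|\Delta_k\Delta_lG|\le\int_0^1\min\Big\{2,\frac{\sqrt2}{(1-s)v_*}\Big\}ds\le G_*:=C\min\Big\{1,\frac{\log n}{v_*}\Big\}.
\]

Now put $X_j=(\xi_j(I_k))_k$, $Y=\sum_{j\in S}X_j$, $m=\lceil(\log n)^2\rceil$ and $Y_j=\sum_{i\in S,|i-j|>m}X_i$. The expectation of the right side of \eqref{eq:stein} at $y=Y$ is the sum over $j\in S$ of
\begin{multline*}
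\sum_k\E[X_{jk}\{\Delta_kG(Y-e_k)-\Delta_kG(Y_j)\}]\\
+\sum_k\Lambda(I_k)\E[\Delta_kG(Y_j)-\Delta_kG(Y)]+\sum_k\Cov[X_{jk},\Delta_kG(Y_j)].
\end{multline*}
By [A2], the first sum is at most
\[
G_*\E\Big[\xi_j(I)\Big(\sum_{|i-j|\le m}\xi_i(I)-1\Big)\Big]\le G_*(2m+1)b\Lambda(I)^{1+\kappa}
\]
in absolute value. The second is at most $G_*(2m+1)\Lambda(I)^2$.

For the third, the law of $(X_j,Y_j)$ is within $3\mathfrak m(m)$ of the product of its marginals. By Berbee's coupling lemma \cite{Be}, there is a copy $X_j'$ of $X_j$, independent of $Y_j$, with $\pr(X'_j\ne X_j)\le3\mathfrak m(m)$. The third sum equals $\E[\sum_k(X_{jk}-X'_{jk})\Delta_kG(Y_j)]$. By the Cauchy--Schwarz inequality, it is at most $C\mathfrak m(m)^{1/2}\le Cn^{-2}$ in absolute value. Summing over $j$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:all}}

Put $n_k=\#S_k$. Let $\mathcal E$ be the event that
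\[
|\sqrt{M_{S_k}(I)}-\sqrt{n_k\Lambda(I)}|\le z_k(I)\quad\text{for all $k\le L$ and $I\in\mathcal C_k$}.
\]
At a cost of $L\mathfrak m(\lfloor\sqrt T\rfloor)$ in total variation, we may assume that the blocks are independent. Then $\mathcal C_k$ is independent of $M_{S_k}$. Summing over dyadic lengths gives
\begin{equation}\label{eq:count}
\#\mathcal C_k\le6k(\#\mathcal W_{k+1}+1).
\end{equation}
Condition on $\mathcal C_k$. By \eqref{eq:chernoff} and Theorem \ref{thm:poisson} with $K=1$, a cell with $|I|\le H$ violates the required bound with probability at most $\gamma/(k(k+1)\#\mathcal C_k)$ plus a negligible term. By Lemma \ref{lem:var}, a longer cell does so with probability at most $CH^2$. There are $O(L^3)$ cells in all, so $\pr(\mathcal E)\ge1-\gamma-\eps_T$ with $\eps_T$ negligible. We now work on $\mathcal E$.

(a) The cells defining an accepted interval satisfy $\Lambda(I_0)>\Lambda(I_-)\vee\Lambda(I_+)$. Hence they have interior points $u_-<u_0<u_+$ with $\lambda(u_0)>\lambda(u_-)\vee\lambda(u_+)$. By upper semicontinuity, $\lambda$ has a maximizer on $[u_-,u_+]$, and this maximizer is a peak.

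(b) Let $J$ be the number of peaks. By the proof of (a), $\#\mathcal W_k\le J$, so the cap $L$ is inactive for large $T$. Fix a peak $\theta$ of index $\alpha$. Let $d>0$ be smaller than $\delta_0$ and than the distances from $\theta$ to the other peaks and to $\pm r$.

We first note a property of the selection step. Suppose that one of its candidates $V$ at stage $k$ contains $\theta$ and has $|V|<d/2$. Then some $V'\in\mathcal W_k$ meets $V$ and has $|V'|\le|V|$. The peak contained in $V'$ is within $d$ of $\theta$, and hence equals $\theta$. Writing $x_k$ for the length of the shortest member of $\mathcal W_k$ containing $\theta$, we obtain $x_k\le|V|$.

Put $A_1=2A+4$, and let $h\le h_0$ be a cell length with $A_1h<d/2$. On each side of $\theta$, take the nearest cell of length $h$ at distance at least $Ah$ from $\theta$. The convex hull $V(h)$ of these two cells has length at most $A_1h$, and the cell $I_0$ of Lemma \ref{lem:gap} lies between them. If the three cells belong to $\mathcal C_k$, then $V(h)$ is accepted as soon as $c_0\sqrt{n_kh^\beta}>4z_k(I_0)$. For $h>H$, this inequality holds for large $T$. For $h\le H$, by \eqref{eq:count}, it holds if
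\[
h\ge\tau_k:=C\big(k^3\log(2/\gamma)/T\big)^{1/\beta}.
\]

For large $T$, $\mathcal C_L$ contains all cells of any fixed length. Thus $x_L\le A_1h<d/2$ for a fixed $h\le h_0$, and $x_k\le x_{k+1}$ for all $k<L$. Let $k_0=\lceil4A_1\rceil\le k<L$, and choose the cell length $h\in(x_{k+1}/(4A_1),x_{k+1}/(2A_1)]$. The three cells then belong to $\mathcal C_k$. If $h\geq\tau_k$, we get $x_k\le x_{k+1}/2$. Otherwise $x_k\le x_{k+1}\le4A_1\tau_k$. Iterating,
\[
x_1\le x_{k_0}\le\max\Big\{2^{k_0-L}d,\ 4A_1\max_{k\ge k_0}2^{k_0-k}\tau_k\Big\}\le C\Big(\frac{\log(2/\gamma)}T\Big)^{1/\beta}
\]
for large $T$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

We first control Steps 1 and 2.

\begin{lemma}\label{lem:pilot}
Assume {\rm[A1]--[A3]}. There are $c,C>0$ such that, with probability tending to one,
\[
|\tilde\theta-\theta^*|\le Cw/\ell,\qquad
|\hat\alpha-\alpha|+|\hat c_+-c_+|+|\hat c_--c_-|\le H^c,
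\]
and also $|\hat a-a|\le H^c$ if $\alpha>1$.
\end{lemma}
\begin{proof}
Consider the cells of length $h_j$, $j\le\ell^2$, whose midpoints are within $2\ell h_j$ of $\theta^*$. There are $O(\ell^3)$ of them. By Lemma \ref{lem:var}, with probability $1-O(1/\ell)$ all of them satisfy $|\sqrt{M_{S'}(I)}-\sqrt{n_0\Lambda(I)}|\le\ell^2$. We work on this event.

Fix $j_0\geq1$ with $h_{j_0}\le h_0$, and let $j_1$ be the last $j$ with $c_0^2n_0h_j^\beta>4\ell^4$. Then $j_1=O(\ell)$ and $h_{j_1}\le Cw/\ell^2$. We claim that $|u_j-\theta^*|\le(A+1)h_j$ for $j_0\le j\le j_1$. For large $T$, the candidates at level $j$ are among the cells just considered, and they include the cell $I_0$ of Lemma \ref{lem:gap}. For $j=j_0$ this holds because $\ell h_{j_0}\ge2r$, and for $j>j_0$ it follows from the claim for $j-1$. Now $I_0$ has a larger count than every candidate at distance at least $Ah_j$ from $\theta^*$, which proves the claim. The steps after $j_1$ move $u_j$ by at most $\ell h_{j_1}$ in total. This gives the first bound.

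Let $x\in\{H,2H,4H\}$. Replacing $\tilde\theta$ by $\theta^*$ changes $n_0F_\pm(x)$ by at most the counts of two deterministic intervals of length $2w$. The resulting change in $F_\pm(x)$ is $O_p(w^\kappa)$. Lemma \ref{lem:var} then gives
\[
F_\pm(x)=\Lambda(\theta^*\pm(0,x])+O_p(w^\kappa+n_0^{-1/2})=\int_0^x\psi(\pm u)\,du+O_p(H^{\alpha+\delta}).
\]
Hence $D_\pm(x)=c_\pm|2-2^\alpha|x^\alpha/\alpha+O_p(H^{\alpha+\delta})$ for $x=H,2H$. It follows that $\hat\alpha-\alpha=O_p(H^\delta)$ and $\hat c_\pm-c_\pm=O_p(\ell H^\delta)$. If $\alpha>1$, we also get $\hat a-a=O_p(H^{\alpha-1})$.
\end{proof}

Next, we study an ideal experiment. Translate the lag axis so that $\theta^*=0$. Let $\tilde\theta=o(w)$, $\hat w\sim w$ and $n\sim T$ be deterministic, and define $W$ and $\Theta$ as in Step 3. For $t\in\Theta$, let $P_t$ be the law of the Poisson process on $W$ with intensity
\[
\nu_t=n\frac{m_0}{m_t}\psi(\cdot-t),\qquad m_t=\int_W\psi(u-t)\,du.
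\]
Let $p_t$ be its density with respect to the unit-rate Poisson law. All the $\nu_t$ have the same total mass. Note that $Tw^\beta$ and $w/\sigma$ tend to infinity and are bounded by powers of $\ell$.

The next lemma follows the scheme of \cite[Section I.10]{IH}. We give a proof because our window shrinks with $T$.

\begin{lemma}\label{lem:ideal}
Let $t_T=o(w)$. Under $P_{t_T}$, the process
\[
Z_T(s)=1_\Theta(t_T+\sigma s)\,p_{t_T+\sigma s}/p_{t_T}
\]
converges in law in $\mathbb L$ to $Z$. Moreover, $\int Z>0$ a.s., $\E[\zeta^2]<\infty$, and $U=\int_{-\infty}^0Z/\int Z$ is uniform on $(0,1)$.
\end{lemma}
\begin{proof}
Translating by $t_T$ and replacing $n$ by $nm_0/m_{t_T}\sim T$, we may assume that $t_T=0$. Put $d_T(s,s')=\|\sqrt{\nu_{\sigma s}}-\sqrt{\nu_{\sigma s'}}\|$.

\emph{Step 1: Hellinger distances.} Map $W$ affinely onto $[-2,2]$, so that $t$ becomes $x=(t-\tilde\theta)/\hat w\in[-1,1]$. Let $q_x$ be the probability density on $[-2,2]$ corresponding to $\nu_t$. Then
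\[
\|\sqrt{\nu_t}-\sqrt{\nu_{t'}}\|^2=nm_0\|\sqrt{q_x}-\sqrt{q_{x'}}\|^2.
\]
Write $\phi_x=\phi(\cdot-x)$ on $[-2,2]$, let $\bar\phi_x$ be its average, and put $\phi^\circ_x=\phi_x-\bar\phi_x$. The map $x\mapsto\bar\phi_x$ is Lipschitz, because the singularity stays away from $\pm2$. If $\alpha<1$, then $q_x=\phi_x/(4\bar\phi_x)$, and we set $Q(x,x')=\|\sqrt{q_x}-\sqrt{q_{x'}}\|^2$. If $\alpha>1$, we set $Q(x,x')=\|\phi_x^\circ-\phi_{x'}^\circ\|^2$. In both cases, $Q$ does not depend on $T$, is continuous, and is positive off the diagonal.

Let $\Delta=|x-x'|\to0$. Uniformly in $x$, we have
\begin{equation}\label{eq:Q}
\begin{aligned}
Q&\asymp\Delta^\alpha&&(\alpha<1),&\qquad Q&\sim\Gamma\Delta^\beta&&(1<\alpha<3/2),\\
Q&\sim\Gamma\Delta^2\log(1/\Delta)&&(\alpha=3/2),& Q&\sim\Gamma(x)\Delta^2&&(\alpha>3/2),
\end{aligned}
\end{equation}
where $\Gamma(x)=\min_y\|\phi_x'-y\|^2$ is continuous and positive, with $\Gamma(0)=\Gamma$. The last case holds because $\phi'$ is locally square integrable. In the other three cases, the variation of $\bar\phi_x$ changes $\sqrt Q$ by $O(\Delta)$, which is of smaller order. The rest is computed by scaling the integration variable by $\Delta$. The scaled integrand is $(\sqrt{\phi(v-1)}-\sqrt{\phi(v)})^2$ if $\alpha<1$ and $(\phi(v-1)-\phi(v))^2$ if $\alpha>1$, and the limits of integration are of order $\pm1/\Delta$. The integrand is $O(|v|^{\beta-3})$ at infinity, and hence integrable for $\alpha<3/2$. For $\alpha=3/2$, it is asymptotic to $c_\pm^2/(4|v|)$.

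If $\alpha<1$, we have $nm_0\asymp Tw^\alpha$. If $\alpha>1$, put $\eta=\hat w^{\alpha-1}/a$. Then $m_0\sim4aw$ and $4q_x=1-\eta\phi_x^\circ/(1-\eta\bar\phi_x)$. Since $Q\ge c\Delta^2$ and $\eta\to0$, this gives, uniformly in $t\ne t'$,
\[
4\|\sqrt{\nu_t}-\sqrt{\nu_{t'}}\|^2\sim Tw^\beta Q(x,x')/a.
\]
By \eqref{eq:Q} and the definition of $\sigma$, for $\alpha>1$ and fixed $s,s'$,
\begin{equation}\label{eq:dlim}
4d_T(s,s')^2\to|s-s'|^{\beta\wedge2}.
\end{equation}

Now put $y=|s-s'|$ and $\omega=\hat w/\sigma$, so that $y\le2\omega$. Uniformly over $s,s'\in\Theta/\sigma$, we have $d_T^2\asymp y^{\beta\wedge2}$ if $\alpha\ne3/2$, and $d_T^2\asymp y^2\log(4\omega/y)/\log\omega$ if $\alpha=3/2$. By concavity, $y\log(4\omega/y)\ge\log\omega$ on $[1,2\omega]$. Thus, in every case,
\begin{equation}\label{eq:dbound}
d_T(s,s')^2\le Cy^{\tilde\alpha}\quad(y\le1),\qquad d_T(s,s')^2\ge cy^{\tilde\alpha}\quad(y\ge1).
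\end{equation}
By \eqref{eq:hell}, it follows that on $\Theta/\sigma$,
\begin{equation}\label{eq:Zbound}
\E|Z_T(s)-Z_T(s')|\le C|s-s'|^{\tilde\alpha/2},\qquad \E[Z_T(s)^{1/2}]\le Ce^{-c|s|^{\tilde\alpha}}.
\end{equation}

\emph{Step 2: finite-dimensional distributions.} Let $\alpha>1$ and $e_s=\nu_{\sigma s}/\nu_0-1$. Then $\log Z_T(s)$ is the sum of $\log(1+e_s)$ over the points of the process. We have $\sup|e_s|=O(\eta)$ and $\int e_s\nu_0=0$. By \eqref{eq:dlim}, $\int(e_s-e_{s'})^2\nu_0\to|s-s'|^{\beta\wedge2}$. Hence the mean of $\log Z_T(s)$ tends to $-|s|^{\beta\wedge2}/2$, the covariances tend to those of $B$, and the higher joint cumulants are $O(\eta)$.

Let $\alpha<1$ and $\sigma'=n^{-1/\alpha}\sim\sigma$. Under $P_0$, the points divided by $\sigma'$ can be realized as $X\cap(W/\sigma')$. With $V$ denoting their number,
\[
Z_T(s\sigma'/\sigma)=(m_0/m_{\sigma's})^V\prod_{x\in X\cap(W/\sigma')}\frac{\phi(x-s)}{\phi(x)}.
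\]
Here $V=O_p(\omega^\alpha)$ and $\log(m_0/m_{\sigma's})=O(1/\omega)$. The right side therefore tends to $Z(s)$ in probability. By \eqref{eq:Zbound}, so does $Z_T(s)$.

Thus the finite-dimensional distributions converge in all cases. By Fatou's lemma, $Z$ also satisfies \eqref{eq:Zbound}.

\emph{Step 3: convergence in $\mathbb L$.} Let $I\subset\Theta/\sigma$ be an interval of length at most one, at distance at least $k\ge1$ from the origin. Compare $\int_IZ_T$ with a Riemann sum of $m$ terms. By \eqref{eq:Zbound} and the subadditivity of the square root,
\[
\E\Big[\Big(\int_IZ_T\Big)^{1/2}\Big]\le Cm^{1/2}e^{-ck^{\tilde\alpha}}+Cm^{-\tilde\alpha/4}.
\]
Taking $m=\lceil e^{ck^{\tilde\alpha}}\rceil$ and summing over $k$, we obtain, with new constants,
\begin{equation}\label{eq:tail}
\E\Big[\Big(\int_{|s|>R}(1+|s|)Z_T(s)\,ds\Big)^{1/2}\Big]\le Ce^{-cR^{\tilde\alpha}}\qquad(R\ge1).
\end{equation}
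The same bound holds for $Z$. On $[-R,R]$, \eqref{eq:Zbound} shows that $Z_T$ and $Z$ are approximated in mean, uniformly in large $T$, by their step-function interpolants on a fixed fine grid. These interpolants converge in law by Step 2. This proves convergence in $\mathbb L$.

Since $Z(0)=1$, \eqref{eq:Zbound} gives $\E|\int_0^\eps Z-\eps|\le C\eps^{1+\tilde\alpha/2}$. Hence $\pr(\int Z<\eps/2)\le C\eps^{\tilde\alpha/2}$, and in particular $\int Z>0$ a.s. Moreover, $|\zeta|\le R+\int_{|s|>R}|s|Z/\int Z$. Together with \eqref{eq:tail}, these bounds yield $\pr(|\zeta|>R+1)\le Ce^{-cR^{\tilde\alpha}}$, so $\E[\zeta^2]<\infty$.

\emph{Step 4: the law of $U$.} Put $v_T=\sqrt{\sigma w}$. Draw $t$ uniformly from $[-v_T,v_T]$, and then draw the data from $P_t$. The posterior distribution function evaluated at $t$ is exactly uniform on $(0,1)$. Conditionally on $t=xv_T$ with $|x|<1$, it converges in law to $U$ by Step 3, since $\sigma=o(v_T)$ and $v_T=o(w)$. By dominated convergence, it also converges unconditionally. Hence $U$ is uniform.
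\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By [A1], we may assume that the data in $S'$ and $S''$ are independent. It then suffices to prove the result for every deterministic sequence of outputs of Steps 1 and 2 that satisfies the bounds of Lemma \ref{lem:pilot}. For such a sequence, $\hat w\sim w$. Take $\theta^*=0$ and $n=\#S''\sim T$.

We apply Theorem \ref{thm:poisson} to the bins of $W$. The minimum in that theorem is bounded by a power of $\ell$ if $\alpha<1$, and by $2K$ if $\alpha>1$. Also, $\Lambda(W)^\kappa=O(T^{-c})$. So the bin counts are within $o(1)$ in total variation of those of a Poisson process with intensity $n\lambda$. By [A3],
\begin{equation}\label{eq:rem}
n\int_W(\sqrt\lambda-\sqrt\psi)^2\le CTw^{\beta+\delta}\to0.
\end{equation}
Here we bound the integrand by $|\lambda-\psi|$ if $\alpha<1$ and by $C(\lambda-\psi)^2$ if $\alpha>1$. By \eqref{eq:hell}, we may therefore assume that the counts come from $P_0$.

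Let $\hat\nu_t$ be the intensity on $W$ that has total mass $nm_0$, is constant on each bin, and gives the bins the proportions appearing in \eqref{eq:post}. Let $\hat p_t$ be the density of the corresponding Poisson law. Then $\hat\pi(t)\propto\hat p_t$. We claim that
\begin{equation}\label{eq:plug}
\sup_{t\in\Theta}\|\sqrt{\hat\nu_t}-\sqrt{\nu_t}\|\quad\text{is negligible.}
\end{equation}
Rescale to $[-2,2]$ as before, let $\hat q_x$ correspond to $\hat\nu_t$, and let $\Pi$ denote averaging over the bins.

If $\alpha<1$, then $\hat q_x\propto\Pi\hat\phi_x$. The $L^1$ modulus of continuity of $\phi_x$ is $O(h^\alpha)$, so $\int|\Pi\phi_x-\phi_x|\le CK^{-\alpha}$. By Lemma \ref{lem:pilot}, $\int|\hat\phi_x-\phi_x|$ is negligible. Hence $\int|\hat q_x-q_x|$ is negligible, uniformly in $x$. The square of the norm in \eqref{eq:plug} is at most $CTw^\beta$ times this quantity.

If $\alpha>1$, then $q_x\propto1-\eta\phi_x$ and $\hat q_x\propto1-\hat\eta\Pi\hat\phi_x$, where $\hat\eta=\hat w^{\hat\alpha-1}/\hat a$. By Lemma \ref{lem:pilot} and the H\"older continuity of $\phi$, both $\hat\eta/\eta-1$ and $\sup|\Pi\hat\phi_x-\phi_x|$ are negligible. Hence so is $\eta^{-1}\sup|\hat q_x-q_x|$. Since $q_x$ is bounded below and $nm_0\eta^2\asymp Tw^\beta$, \eqref{eq:plug} follows in this case too.

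Put $\hat Z_T(s)=1_\Theta(\sigma s)\hat p_{\sigma s}/p_0$. By \eqref{eq:hell} and \eqref{eq:plug},
\[
\E\int(1+|s|)|\hat Z_T(s)-Z_T(s)|\,ds\le C(w/\sigma)^2\sup_{t\in\Theta}\int|\hat p_t-p_t|\to0.
\]
Lemma \ref{lem:ideal} now shows that $\sigma\hat\pi(\sigma\,\cdot)=\hat Z_T/\int\hat Z_T$ converges in law in $\mathbb L$ to $Z/\int Z$. Its mean therefore converges in law to $\zeta$, and its quantiles are tight. Finally, $\int_{-\infty}^0\hat\pi\to^dU$, so the coverage probability tends to $\pr(\gamma/2\le U\le1-\gamma/2)=1-\gamma$.

All the bounds used depend on the process only through $\psi$ and the constants in [A1]--[A3]. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Conditions [A1]--[A3] hold locally uniformly in $\theta$ in all three families, by the assumptions on $f$ and Proposition \ref{prop:models}. Hence Theorem \ref{thm:limit} applies along every sequence $\theta_T\to\theta^*$. This shows that $\hat\theta$ is regular and that $\mathcal R_{T,R}(\hat\theta)\to\E[\zeta^2\wedge4R^2]$. It remains to prove the lower bounds. Write $\theta=\theta^*+t$. All estimates below are uniform in $|t|\le R\sigma$ for fixed $R$.

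\emph{Step 1: simulation from a Poisson process.} Put $F=f$ in (M1), $F=\mu f$ in (M2) and $F=\lambda_1\varphi_{21}$ in (M3). In each case $F$ satisfies \eqref{eq:tame}. Let $n=T+T^{2/3}$. We show that, up to $o(1)$ in total variation, the data can be simulated without knowing $t$ from a Poisson process with intensity $nF(\cdot-\theta)$.

Listed in random order, the points of this process form an i.i.d.\ sample of size $n\int F+O_p(\sqrt T)$. This settles (M1). In (M2) and (M3), with probability tending to one, only clusters with roots in $[-\sqrt T,T+\sqrt T]$ reach $[0,T]$. The laws of the roots, the trees and the displacements between vertices of the same type do not depend on $\theta$. These trees contain $T\int F+O_p(\sqrt T)$ edges from a type 1 parent to a type 2 child. The displacements along these edges can be read from the sample.

In (M3) there remain $O_p(T)$ edges from type 2 to type 1, whose displacements are gamma variables minus $\theta$. We simulate them with $\theta^*$ in place of $\theta$. A shift by $t$ changes their law by $O(|t|^{D_{12}\wedge1})$ in total variation, and $T\sigma^{D_{12}\wedge1}\to0$. This proves the claim.

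\emph{Step 2: reduction to the ideal experiment.} The leading term $\psi_F$ of $F$ equals $\psi$, except in (M2) with $\alpha>1$, where $a$ is replaced by $a-\mu^2=a(1-1/g(\theta^*))$. Form the ideal experiment $(P_t)$ from $\psi_F$, with $W=[-2w,2w]$. It has the same limit $Z$, and its normalization is $\sigma_F=\sqrt\varrho\,\sigma$.

Compare $nF(\cdot-t)$ with the intensity that equals $\nu_t$ on $W$ and $nF$ outside $W$. The squared $L^2$ distance between their square roots is at most
\[
2n\int_W\big(\sqrt{F(\cdot-t)}-\sqrt{\psi_F(\cdot-t)}\big)^2+2n(\sqrt{m_t}-\sqrt{m_0})^2+nt^2\int_{|u|>w}\{(\sqrt F)'\}^2.
\]
The first term tends to zero as in \eqref{eq:rem}. Since $|m_t-m_0|\le C|t|w^{\alpha-1}$ and $m_0\asymp w^{\tilde\alpha}$, the second is $O(T\sigma^2w^{\beta-2})$. So is the third, by \eqref{eq:tame}. Because $\beta<2$, we have $T\sigma^2w^{\beta-2}\asymp(\sigma/w)^{2-\beta}\to0$. The part outside $W$ no longer depends on $t$. It therefore suffices to prove the lower bounds for randomized estimators in $(P_t)$.

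\emph{Step 3: proof of {\rm(a)}.} Projecting an estimator of $t$ onto $[-R\sigma,R\sigma]$ does not increase its loss, and it makes the truncation inactive. Hence the maximal risk is at least the Bayes risk of the posterior mean under the uniform prior on this interval. Put $R'=R/\sqrt\varrho$. By Lemma \ref{lem:ideal} and bounded convergence, the Bayes risk tends to
\[
\frac\varrho2\int_{-1}^1\E\left[\left(\frac{\int_{-R'(1+x)}^{R'(1-x)}sZ(s)\,ds}{\int_{-R'(1+x)}^{R'(1-x)}Z(s)\,ds}\right)^2\right]dx.
\]
By Fatou's lemma, its lower limit as $R\to\infty$ is at least $\varrho\E[\zeta^2]$.

\emph{Step 4: proof of {\rm(b)}.} Test $t=0$ against $t=2x\sigma$ by rejecting when $\check\theta-\theta^*\ge x\sigma$. In the ideal experiment, the sum of the two error probabilities of any test is at least
\[
\int p_0\wedge p_{2x\sigma}\ge\frac12\Big(\int\sqrt{p_0p_{2x\sigma}}\Big)^2\ge\frac12e^{-Cx^\beta},
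\]
by \eqref{eq:hell} and the bound $d_T^2\asymp|s-s'|^\beta$ from the proof of Lemma \ref{lem:ideal}. By regularity, the upper limit of this sum for our test is at most $\pr(Y\ge x)+\pr(Y\le-x)$. \qed

\subsection{Proof of Proposition \ref{prop:models}}

Let $\mathsf n$ denote the size of a cluster.

\emph{Condition {\rm[A1]}.} The $k$th cumulant of $N_i(I)$ is at most $C|I|\E[\mathsf n^k]$, so the counts have all moments. Since $\xi_0([-r,r])\le N_1((0,1])N_2([-r,r+1])$, the moment condition follows.

The radius of a cluster is at most the sum of the absolute displacements along its edges, and hence has a finite exponential moment. Except on an event of probability $Ce^{-ck}$, no cluster rooted to the left of $k/2$ reaches $[k-r,\infty)$, and no cluster rooted to its right reaches $(-\infty,r+1]$. The two collections of clusters are independent. Thus $\mathfrak m(k)\le Ce^{-ck}$.

\emph{Condition {\rm[A2]}.} Given the trees, every nonempty signed sum of distinct edge displacements falls in an interval of length $h$ with probability $O(h^d)$. By Mecke's formula, pairs from distinct clusters contribute $\lambda_1\lambda_2|I|$ to $\Lambda(I)$. Hence
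\[
\lambda_1\lambda_2|I|\le\Lambda(I)\le C|I|^d.
\]
We must bound the expected number of distinct pairs $(x,y)\ne(x',y')$ with both lags in $I$, $x\in(0,1]$ and $x'\in(j,j+1]$. We apply Mecke's formula to each assignment of the four points to clusters.

If the two pairs have no cluster in common, the total contribution is at most $\Lambda(I)^2$. Otherwise, we drop the restriction on $x'$ and integrate over a common translation of the clusters, which removes the restriction on $x$. The number of choices of vertices has finite mean. There are three cases.
\begin{itemize}
\item With three clusters, integration over the two remaining roots gives $O(|I|^2)$.
\item With two clusters, at least one pair joins them, and integration over the remaining root gives a factor $|I|$. If the other pair lies within one cluster, its lag is a nonempty signed sum of edge displacements. If it also joins the two clusters, the same is true of the difference or the sum of the two lags. This gives $O(|I|^{1+d})$.
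\item With one cluster, the two pairs determine different paths in the tree, so one path contains an edge that the other does not. Conditioning on all other edges gives the bound $C|I|^d\E[\mathsf n^2V]$, where $V\le\mathsf n^2$ is the number of pairs in the cluster with lag in $I$. We have $\E[V]\le C\Lambda(I)$. Splitting according to whether $\mathsf n\le|I|^{-d/4}$ gives $\E[\mathsf n^2V]\le C|I|^{-d/2}\Lambda(I)+C|I|$.
\end{itemize}
Since $|I|\le C\Lambda(I)$, the total is $O(\Lambda(I)^{1+d/2})$.

\emph{Condition {\rm[A3]} for the Hawkes process.} By Mecke's formula, $\lambda(\theta+\cdot)-\lambda_1\lambda_2$ is a mixture, with finite total weight, of densities indexed by the paths from a type 1 vertex to a type 2 vertex. The paths with one edge contribute
\[
\lambda_1\varphi_{21}(u)+\lambda_2\varphi_{12}(-u).
\]
This function has the expansion required in [A3] and is bounded away from the origin.

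A longer path contributes the density of a difference of independent gamma variables with the common rate and with shapes $p,q\ge0$. The path contains an edge between different types and at least one more edge, so $p+q\ge\alpha+\min_{ij}D_{ij}$. If $p\vee q\ge1$, the density is a convolution with an exponential density, and is bounded by the rate.

Only finitely many $(p,q)$ remain. Fix $\alpha'$ with $\alpha<\alpha'<1\wedge(\alpha+\min_{ij}D_{ij})$. If $pq=0$, the density is a gamma density, possibly reflected, and is $O(1+|u|^{\alpha'-1})$. Otherwise, for $u>0$ it is at most
\[
C\int_0^\infty(s+u)^{p-1}s^{q-1}e^{-cs}\,ds.
\]
We bound $(s+u)^{p-1}$ by $u^{p-1}$ if $p\ge\alpha'$, and by $u^{\alpha'-1}s^{p-\alpha'}$ if $p<\alpha'$. This again gives $O(1+|u|^{\alpha'-1})$, and the case $u<0$ is symmetric. Thus [A3] holds.

A bounded shift of the displacements changes none of these estimates beyond a constant factor, which gives the local uniformity in $\theta$. \qed

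\end{document}
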